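\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact selection of $d$-wave pairing and the critical temperature for spin-wave exchange in the $t$-$J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the gap equation for holes that exchange spin waves on a N\'eel background. When folded across the two zone diagonals, the full lattice exchange kernel is strictly attractive at every frequency. For a non-repulsive contact interaction this proves that the $d$ wave prevails over the $g$ wave at any coupling, hole concentration and dispersion, also with retardation, self-energy and a spin-wave gap. The optimal $d$-wave gap is unique, has nodes only on the diagonals, and has a lower free energy than any mixture of the two waves. For weak coupling and small pockets we prove that it is the absolute minimum among BCS states of all symmetries. In this regime perturbation theory gives the complete prefactor of $T_c$, including medium corrections. For circular pockets $T_c\simeq48\,\epsilon_Fe^{-4/\lambda}$, where $\lambda=1$ marks the instability of the N\'eel state. A $p$ wave takes over at exponentially small concentration.
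\end{abstract}
\maketitle

\section{Introduction}

Exchange of antiferromagnetic fluctuations is one of the most studied routes to $d$-wave superconductivity \cite{SWZ,MBP,Scal}. In a lightly doped N\'eel antiferromagnet the exchanged quanta are spin waves, whose coupling to holes is known microscopically \cite{SS,FH}. Here we treat the resulting gap equation analytically, on the whole Brillouin zone.

Our starting point is the effective Hamiltonian of Kuchiev and Sushkov \cite{KS}. Flambaum, Kuchiev and Sushkov \cite{FKS} solved its long-wavelength gap equation on the Fermi surface. The best solution has one nodal line per hole pocket and the amplitude
\begin{equation}\label{old}
\Delta_0={\cal C}\,\epsilon_F\,e^{-1/\lambda_0},
\end{equation}
with a known coupling $\lambda_0$. The two pockets can be combined into a $d$ wave or a $g$ wave, and the long-wavelength theory does not choose between them. Belinicher, Chernyshev, Dotsenko and Sushkov \cite{BCDS} therefore solved the lattice equation numerically. For $t/J=3$ and several mass ratios they found that the $d$ wave wins.

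Later, Sushkov \cite{S99} identified a regime in which N\'eel order survives doping. He attributed the weakness of the $g$ wave to its extra nodes and estimated ${\cal C}\sim1$. The mechanism was extended to the spiral state \cite{SK} and recast as an effective field theory \cite{Bru}. In the Hubbard model, small-pocket expansions \cite{Rowe} and numerical solutions \cite{Romer} also favor the $d$ wave, with the $g$ wave close behind. Retardation and a thermal spin-wave gap were included variationally in Ref.~\cite{Bult}. To our knowledge the order of the two waves has not been proved, and ${\cal C}$ has not been calculated.

We do both. The main step is an identity, Eq.~(\ref{K}), which shows that the folded lattice kernel has a definite sign. It leads to three exact statements, labeled (i)--(iii) below. Positivity and entropy inequalities are established tools for nodeless BCS pairing \cite{HS,FHSS,HL}, and we borrow them. What is new is that they apply to spin-wave exchange, whose kernel and gap both change sign. We then calculate the $d$--$g$ splitting, the prefactor of $T_c$, and the lower concentration limit of the $d$-wave phase. These three calculations are ordinary perturbation theory, without rigorous bounds on the remainders.

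Section II derives the sign property. Section III treats the nonlinear gap equation and the free energy. The critical temperature is the subject of Sec.~IV, and Sec.~V states what remains open.

\section{Effective interaction of dressed holes}

We set $J=1$ and $\gamma_{\bf k}=\frac12(\cos k_x+\cos k_y)$. The symbol $\int_{\bf k}$ means $\int d^2k/(2\pi)^2$ over the magnetic zone $\gamma_{\bf k}\ge0$. The hole dispersion $\epsilon_{\bf k}$ is any continuous function with the magnetic periodicity and $C_{4v}$ symmetry, and $\xi_{\bf k}=\epsilon_{\bf k}-\mu$. The spin waves have
\begin{equation}
\omega_{\bf q}=2\sqrt{\kappa_0^2-\gamma_{\bf q}^2},\qquad
U_{\bf q}=\sqrt{\frac{\kappa_0}{\omega_{\bf q}}+\frac12},\qquad
V_{\bf q}=-{\rm sgn}(\gamma_{\bf q})\sqrt{\frac{\kappa_0}{\omega_{\bf q}}-\frac12}.
\end{equation}
The ordered antiferromagnet has $\kappa_0=1$. We also allow $\kappa_0>1$, which represents a finite correlation length as in modified spin-wave theory \cite{Tak}.

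Write $\gamma=\gamma_{\bf k}$, $\gamma'=\gamma_{\bf k'}$, ${\bf q}={\bf k}+{\bf k}'$ and $z=\gamma_{\bf q}$. On a lattice of $N$ sites, the amplitude for scattering a pair $({\bf k}\uparrow,-{\bf k}\downarrow)$ is \cite{KS,BCDS}
\begin{equation}\label{V}
\Gamma_{\bf kk'}\equiv-NV_{\bf kk'}=
-16f^2\,\frac{(\gamma U_{\bf q}+\gamma'V_{\bf q})(\gamma'U_{\bf q}+\gamma V_{\bf q})}{\omega_{\bf q}+\eta}
-8\,(A\gamma_{\bf k-k'}+C\gamma_{\bf k+k'}).
\end{equation}
Positive $\Gamma$ means attraction. Here $f>0$ is the hole--spin-wave coupling, and $A$ and $C$ describe the contact interaction. We put $b=A+C$. Retardation enters through $\eta=E_{\bf k}+E_{\bf k'}$, the energy of the intermediate holes. In $\eta$ we take $E_{\bf k}$ to be any fixed, nonnegative, $C_{4v}$-symmetric function. The instantaneous interaction has $\eta=0$.

The product of vertices in Eq.~(\ref{V}) equals $[2\kappa_0\gamma\gamma'-z(\gamma^2+\gamma'^2)]/\omega_{\bf q}$, and
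\begin{equation}
\frac1{\omega(\omega+\eta)}=\frac2\pi\int_0^\infty\frac{\eta\,d\Omega}{\Omega^2+\eta^2}\,\frac1{\Omega^2+\omega^2}.
\end{equation}
The exchange part of $\Gamma$ is therefore an average over $\Omega$, with positive weight, of $2f^2w_\Omega$, where
\begin{gather}
w_\Omega=\frac{8[z(\gamma^2+\gamma'^2)-2\kappa_0\gamma\gamma']}{\Omega^2+\omega_{\bf q}^2}
=\frac{a_-}{\kappa-z}-\frac{a_+}{\kappa+z},\label{w}\\
\kappa=\sqrt{\kappa_0^2+\Omega^2/4},\qquad
a_\pm=\gamma^2+\gamma'^2\pm\frac{2\kappa_0}{\kappa}\gamma\gamma'\ge0.\nonumber
\end{gather}
The function $2f^2w_\Omega$ is itself the exchange kernel at Matsubara frequency transfer $\Omega$.

The kernel is bounded. Since $\gamma-\gamma'=-\sum_i\sin\frac{q_i}2\sin\frac{k_i-k_i'}2$, the Cauchy inequality gives $(\gamma-\gamma')^2\le2(1-z)$. A shift of ${\bf k}'$ by $(\pi,\pi)$ gives $(\gamma+\gamma')^2\le2(1+z)$. Also $a_\pm\le(\gamma\pm\gamma')^2+2(\kappa-1)$. Both fractions in Eq.~(\ref{w}) thus lie between 0 and 4.

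Now introduce $u=(k_x+k_y)/2$ and $v=(k_x-k_y)/2$. The zone becomes the square $|u|,|v|\le\pi/2$, and
\begin{equation}
\gamma=\cos u\cos v,\qquad z=\cos(u+u')\cos(v+v'),\qquad
\zeta\equiv\sin u\sin v=\tfrac12(\cos k_y-\cos k_x).
\end{equation}
The reflections in the zone diagonals are $u\to-u$ and $v\to-v$. Let ${\cal D}$ be the class of complex functions that are odd under both. Such a function is fixed by its values in the \emph{wedge} $0<u,v<\pi/2$. Its part even under $u\leftrightarrow v$ is a $d$ wave ($B_1$), and its odd part is a $g$ wave ($A_2$).

On ${\cal D}$, the action of $\Gamma$ reduces to an integral over the wedge with the kernel
\begin{equation}
K_{\bf kk'}=\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'\,\Gamma(u,v;\sigma u',\sigma'v').
\end{equation}
The four terms share the same $a_\pm$ and $\eta$. They differ only through $z=xy$, with $x=\cos(u\pm u')$ and $y=\cos(v\pm v')$. Their alternating sum is thus the integral of $\partial_x\partial_yw_\Omega$ over a rectangle of area $4\zeta\zeta'$. At each frequency we obtain
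\begin{equation}\label{K}
K_{\bf kk'}=2f^2\!\int_{\cos(u+u')}^{\cos(u-u')}\!\!dx\int_{\cos(v+v')}^{\cos(v-v')}\!\!dy
\left[a_-\frac{\kappa+xy}{(\kappa-xy)^3}+a_+\frac{\kappa-xy}{(\kappa+xy)^3}\right]-32\,b\,\zeta\zeta'.
\end{equation}
Inside the wedge $a_+>0$, and $\kappa\ge1$. Hence
\begin{equation}\label{pos}
K_{\bf kk'}>0\qquad\mbox{for }b\le0 .
\end{equation}
The average over $\Omega$ preserves this inequality. The set ${\bf k}={\bf k}'$, where the static kernel may be undefined, has measure zero.

We also need a quantitative form for $\kappa=1$, $b=0$. At least half of each integration interval in Eq.~(\ref{K}) is positive, so $xy\ge0$ on at least half of the rectangle. There the integrand is at least $a_-=(\gamma-\gamma')^2$. Therefore
\begin{equation}\label{low}
4f^2\zeta\zeta'(\gamma-\gamma')^2\le K_{\bf kk'}\le32f^2 .
\end{equation}

\section{Superconducting state}

A BCS state of pairs $({\bf k}\uparrow,-{\bf k}\downarrow)$ is specified by an occupation $\frac12+m_{\bf k}$ and a complex pair amplitude $\psi_{\bf k}$, with $R^2\equiv m^2+|\psi|^2\le\frac14$. Up to a constant, its free energy per site is
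\begin{equation}\label{F}
F=\int_{\bf k}\left[2\xi m+\Theta(R^2)\right]-\int_{\bf k}\!\int_{\bf k'}\psi^*_{\bf k}\Gamma_{\bf kk'}\psi_{\bf k'},
\qquad
\Theta(R^2)=2T\sum_\pm(\tfrac12\pm R)\ln(\tfrac12\pm R).
\end{equation}
The gap equation is
\begin{equation}\label{gap}
\Delta_{\bf k}=\int_{\bf k'}\Gamma_{\bf kk'}\chi_{\bf k'}\Delta_{\bf k'},\qquad
\chi=\frac{\tanh(E/2T)}{2E},\qquad E=\sqrt{\xi^2+|\Delta|^2}.
\end{equation}
A solution defines the state $m_0=-\chi\xi$, $\psi_0=\chi\Delta$, $R_0=\chi E$, with free energy $F_0$.

Consider first $\Delta=0$ and $T>0$. The operator $\chi^{1/2}K\chi^{1/2}$ on the wedge is self-adjoint and Hilbert--Schmidt. Call its largest eigenvalue $\Lambda(T)$. For $b\le0$ the Perron--Frobenius argument applies. By Eq.~(\ref{pos}), replacing a function by its modulus raises the quadratic form unless the function has a constant phase. Every top eigenfunction is therefore strictly positive up to a phase. Two such functions cannot be orthogonal, so $\Lambda$ is simple. As $T$ rises, $\chi$ and hence $\Lambda$ decrease strictly to zero. We define $T_c$ by $\Lambda(T_c)=1$, with $T_c=0$ if there is no root.

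\medskip
(i) \emph{Let $b\le0$, with $f$, $\mu$, $\epsilon_{\bf k}$, $\kappa_0$ and $\eta$ arbitrary. For $0\le T<T_c$, Eq.~(\ref{gap}) has exactly one solution in ${\cal D}$ that is positive in the wedge. It is a pure $d$ wave. Up to a constant phase it is the only minimizer of $F$ with $\psi\in{\cal D}$. For $T\ge T_c$, $T>0$, the only such minimizer is the normal state.}
\medskip

We first construct the solution. The product $\chi\Delta$ increases with $\Delta\ge0$ and never exceeds $\frac12$. The right side of Eq.~(\ref{gap}) is thus a bounded, order-preserving map on nonnegative functions in the wedge. Take $0<T<T_c$, and let $\Delta^{(0)}$ be the bounded positive solution of $\int K\chi\Delta^{(0)}=\Lambda\Delta^{(0)}$ with the normal-state $\chi$. Since $\Lambda>1$, the map increases a sufficiently small multiple of $\Delta^{(0)}$ at every point. The iterates then rise to a strictly positive solution. The same starting function works at every lower temperature, including $T=0$, because cooling increases $\chi$.

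Next we compare free energies. For $T>0$ the derivative $d\Theta/d(R^2)=2T\,{\rm artanh}(2R)/R$ is strictly increasing, and it equals $1/\chi$ at $R_0$. Hence
\begin{equation}\label{tan}
\Theta(R^2)-\Theta(R_0^2)\ge(R^2-R_0^2)/\chi ,
\end{equation}
with equality only at $R=R_0$. This also holds at $T=0$, where $\Theta=0$ and $R\le R_0=\frac12$. Inserting Eq.~(\ref{tan}) into Eq.~(\ref{F}) and using the gap equation gives
\begin{equation}\label{ineq}
F-F_0\ge\int_{\bf k}\frac{(m-m_0)^2}{\chi}+Q[\psi],\qquad
Q[\psi]=\int_{\bf k}\frac{|\psi|^2}{\chi}-\int_{\bf k}\!\int_{\bf k'}\psi^*_{\bf k}\Gamma_{\bf kk'}\psi_{\bf k'} .
\end{equation}
For $\psi\in{\cal D}$ we substitute $\psi_0/\chi=\int K\psi_0$ and find
\begin{equation}\label{Q}
Q[\psi]=2\iint_{\rm wedge}K_{\bf kk'}\,\psi_{0\bf k}\psi_{0\bf k'}
\left|\frac{\psi_{\bf k}}{\psi_{0\bf k}}-\frac{\psi_{\bf k'}}{\psi_{0\bf k'}}\right|^2\ge0 .
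\end{equation}
Thus $F\ge F_0$. Equality requires $m=m_0$, $R=R_0$ and $\psi\propto\psi_0$, which leaves only a constant phase. The argument applies to any positive solution, so there is only one. Its image under $u\leftrightarrow v$ is also a positive solution and must coincide with it. The symmetry is therefore $B_1$. For $T\ge T_c$ we use Eq.~(\ref{ineq}) with $\Delta=0$, where $Q\ge0$ because $\Lambda\le1$. This proves (i).

In particular, the $g$ wave, the state $d+ig$, and states $d+g$ with unequal gaps on the two pockets all have higher free energy. The gap has no nodes inside the zone apart from the diagonals.

To compare with the other symmetries we turn to small pockets, with $A=C=0$, $\kappa_0=1$ and $\eta=0$. Near $(\pi/2,\pi/2)$ let $\epsilon=\frac12(\beta_1p_1^2+\beta_2p_2^2)$, with $p_1$ normal to the zone face. Both $\Gamma$ and $\Delta$ change sign under a shift by $(\pi,\pi)$, so the four half-pockets can be joined into two ellipses, I and II. As $\mu\to0$, the kernel between different pockets vanishes. Within a pocket Eq.~(\ref{w}) gives
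\begin{equation}
\Gamma\to-4f^2W({\bf p}+{\bf p}'),\qquad W({\bf q})=q_1^2/q^2 .
\end{equation}
This acts as $+4f^2W({\bf p}-{\bf p}')$ on gaps odd in ${\bf p}$, and with the opposite sign on even gaps. For hole concentration $\delta$, define
\begin{equation}\label{par}
a=\frac{\beta_1}{\beta_2},\qquad\rho=\frac{\sqrt a-1}{\sqrt a+1},\qquad
\lambda=\frac{2f^2}{\pi\sqrt{\beta_1\beta_2}},\qquad
\epsilon_F=\frac\pi2\sqrt{\beta_1\beta_2}\,\delta .
\end{equation}
Thus $\lambda=4f^2N_0$, where $N_0$ is the density of states per pocket and spin. We use scaled momenta $s_i=p_i\sqrt{\beta_i/2\mu}$ with polar coordinates $(s,\phi)$. If $\theta$ is the direction of ${\bf s}-{\bf s}'$, then
\begin{equation}\label{W}
W=\frac{\cos^2\theta}{\cos^2\theta+a\sin^2\theta}
=W_0+\frac{1-\rho^2}2\sum_{n\ge1}\rho^{n-1}\cos2n\theta,\qquad W_0=\frac{1-\rho}2 .
\end{equation}
On the Fermi surface $2\theta=\phi+\phi'+\pi$, so the kernel is diagonal in angular harmonics. This reproduces the solutions of Ref.~\cite{FKS}. All couplings are listed in Table~\ref{tab}. The largest is
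\begin{equation}\label{l0}
\lambda_0=\frac{1-\rho^2}4\,\lambda=\frac{2f^2}{\pi(\sqrt{\beta_1}+\sqrt{\beta_2})^2},
\end{equation}
and outside ${\cal D}$ none exceeds $|\rho|\lambda_0$. Combined with Eq.~(\ref{low}), this settles the nonlinear lattice problem.

\medskip
(ii) \emph{Let $A=C=0$, $\kappa_0=1$, $\eta=0$. Let $\epsilon_{\bf k}\ge0$ be smooth and vanish only at nondegenerate minima $(\pm\pi/2,\pm\pi/2)$. For every sufficiently small $\mu>0$ there is $f_0>0$ such that, for $f<f_0$, $T_c$ is positive and (i) holds with the minimum taken over pair amplitudes of all symmetries.}
\medskip

The form $Q$ splits into four sectors according to parity in $u$ and $v$. Build $\chi$ from the $d$-wave solution at $0\le T\le T_c$. The top eigenvalue of $\chi^{1/2}\Gamma\chi^{1/2}$ in ${\cal D}$ is then exactly 1. By Eq.~(\ref{ineq}) it suffices to show that it is smaller in the other three sectors. The case $T>T_c$ follows because $1/\chi$ grows with $T$.

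We use the following fact. If the traces of all powers $n\ge2$ of a sequence of self-adjoint Hilbert--Schmidt operators converge to those of a limiting operator, so does the top of the spectrum. Indeed, the measures with mass $x^2$ at each eigenvalue $x$ have bounded support and convergent moments. Our traces are integrals of products of bounded kernels. Letting $\mu\to0$ by dominated convergence, we see from Table~\ref{tab} that for small $\mu$ the lattice kernel $w_0$ with weight $\delta(\xi)$ has a positive top eigenvalue in ${\cal D}$, strictly above the other sectors.

Fix such a $\mu$. The kernel is continuous almost everywhere on the Fermi surface, so the traces also converge under weak convergence of the weight. It remains to prove that
\begin{equation}\label{weak}
\chi/L\to\delta(\xi)\qquad\mbox{as }f\to0,
\end{equation}
for any sequence of temperatures $T\le T_c$. Here $L=\ln(1/D_*)$, $D_*=\max(T,D)$ and $D=\sup\Delta$. For $\Delta=0$ and $T\to0$ this limit is the usual Cooper logarithm, and it shows that $T_c>0$. Both $T_c$ and $D$ are $O(f^2)$ by Eq.~(\ref{low}), so $L\to\infty$. The only danger is excess weight where the gap is small.

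Let $\ell=\ln(1/D)$, and let $c$ denote positive constants that may depend on $\mu$. For a given ${\bf k}$ in the wedge, let ${\cal N}$ be the set where $\zeta'<\varepsilon$ or $|\gamma'-\gamma|<\varepsilon$. Its area is $O(\sqrt\varepsilon)$. So is its length on each energy contour near the Fermi surface, since there $\zeta$ has simple zeros and $\gamma$ has nondegenerate extrema. From $\psi_0\le D/(2\sqrt{\xi^2+D^2})$ and the upper bound in Eq.~(\ref{low}),
\begin{equation}
\int_{\cal N}\psi_0\le c\sqrt\varepsilon\,D\ell,\qquad \int_{\rm wedge}\psi_0\ge\frac D{32f^2}.
\end{equation}
Choose $\varepsilon$ as a small multiple of $\ell^{-2}$. At least half of the second integral then comes from outside ${\cal N}$, and the lower bound in Eq.~(\ref{low}) yields
\begin{equation}
\Delta_{\bf k}\ge c\,\zeta_{\bf k}\,D\,\ell^{-6}.
\end{equation}
Since $\chi\le\min(1/2|\xi|,\,1/4T,\,1/2|\Delta|)$, we get $\chi\le\min(1/2|\xi|,\,cL^6/|\zeta|D_*)$. As $\ln|\zeta|$ is integrable along the contours, the shell $|\xi|<LD_*$ carries weight $O(\ln L)$. Outside that shell $\chi=[1+o(1)]/2|\xi|$. This gives Eq.~(\ref{weak}) and proves (ii).

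\section{Critical temperature}

At the transition the full frequency dependence can be kept. The linearized Eliashberg equation has the form (\ref{gap}), with a sum over Matsubara frequencies, the exchange kernel $2f^2w_\Omega$, and the weight $\chi=T|G({\bf k},i\omega_n)|^2$. The hole propagator $G$ may contain any self-energy for which this weight is positive, summable and $C_{4v}$ symmetric. Let $\Lambda_d$ and $\Lambda_g$ be the tops of the spectra in the $B_1$ and $A_2$ channels.

\medskip
(iii) \emph{For $b\le0$, at every $T>0$ and for all values of the other parameters, $\Lambda_d>\Lambda_g$. This holds for the instantaneous, the retarded and the Eliashberg equation. On cooling, at fixed $\mu$ or fixed $\delta$, a $g$-wave instability is therefore always preceded by a $d$-wave one.}
\medskip

Indeed, Eq.~(\ref{pos}) holds at each frequency. The Perron--Frobenius argument of Sec.~III thus applies to functions of momentum in the wedge and of frequency. The top eigenfunction is simple and positive, hence even under $u\leftrightarrow v$. Every $g$ wave is orthogonal to it, which proves (iii).

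By Eq.~(\ref{K}), $\Lambda_g$ does not depend on $b$, while $\Lambda_d$ is continuous and nonincreasing in $b$. The inequality therefore survives up to a strictly positive threshold $b_c$.

The rest of this section is perturbative, with $\kappa_0=1$. We begin with the splitting at $f\to0$ and fixed small $\delta$. The wedge contains a quarter of each pocket. Between the two quarters $xy\simeq0$, and Eq.~(\ref{K}) gives $K\simeq16\zeta\zeta'[f^2(\gamma^2+\gamma'^2)-2b]$. On the Fermi surface $\zeta^2=(\mu/\beta_2)\sin^2\phi$ and $\gamma^2=(\mu/\beta_1)\cos^2\phi$. The matrix element between the two $\sin\phi$ solutions is
\[
\frac{N_0}4\,\frac{\langle\sin\phi\,K\sin\phi'\rangle}{\langle\sin^2\phi\rangle}
=\frac{N_0\mu}{\beta_2}\left(\frac{f^2\mu}{\beta_1}-4b\right),
\]
where brackets denote angular averages. It enters the two waves with opposite signs, so their Fermi-surface couplings differ by
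\begin{equation}\label{split}
\lambda_d-\lambda_g\simeq\frac{\pi^2}8\,\lambda\,\delta^2\left(1-\frac b{b_c}\right),\qquad
b_c=\frac{\pi f^2\delta}{8\sqrt a}.
\end{equation}

Next we calculate the prefactor of $T_c$ for $A=C=0$, in the window
\begin{equation}\label{win}
\delta\ll\lambda\ll1/\ln(1/\delta).
\end{equation}
Lattice corrections to $\lambda_0$ are of relative order $\delta$, and retardation is controlled by $\sqrt\delta$, so both drop out. Density-independent renormalizations are already contained in $f$ and $\beta_{1,2}$. As in the dilute Fermi gas \cite{GMB}, the prefactor requires the Fermi-surface coupling through second order. We write it as $\lambda_0+(X+Y)\lambda_0^2$, where $X$ comes from the ladder and $Y$ from the medium. Then
\begin{equation}\label{Tc}
T_c=\frac{2e^{\gamma_E}}\pi\,\epsilon_F\,\exp\left(-\frac1{\lambda_0}+X+Y\right),
\end{equation}
with $\gamma_E$ Euler's constant.

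To find $X$, separate the term $\delta(\xi)\ln(2e^{\gamma_E}\mu/\pi T)$ from $\chi$. The remainder is the finite part of $1/2|\xi|$, defined by subtracting the Fermi-surface value of the integrand for $|\xi|<\mu$. We need the gap that $\sin\phi'$ on the Fermi surface induces away from it. We use
\begin{equation}\label{FT}
\cos2n\theta=\frac{(-1)^nn}\pi\int\frac{d^2r}{r^2}\,e^{-i({\bf s}-{\bf s}')\cdot{\bf r}}\cos2n\theta_{\bf r},
\end{equation}
which follows from $\int_0^\infty J_{2n}(r)\,dr/r=1/2n$. For $s'=1$ the angular integrals give
\[
\langle\cos2n\theta\,\sin\phi'\rangle_{\phi'}=\frac n2\left[Z_n\sin(2n+1)\phi+Z_{n-1}\sin(2n-1)\phi\right],\qquad
Z_j(s)=2\int_0^\infty J_1(r)J_{2j+1}(sr)\frac{dr}r .
\]
Summing over $n$ with Eq.~(\ref{W}), we get
\begin{equation}
\lambda\langle W\sin\phi'\rangle_{\phi'}=\lambda_0\sum_{j\ge0}c_jZ_j(s)\sin(2j+1)\phi,\qquad
c_0=1,\quad c_j=j\rho^{j-1}+(j+1)\rho^j .
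\end{equation}
Second-order perturbation theory now gives $X$ as the finite part of $\sum_jc_j^2\int_0^\infty Z_j^2\,d(s^2)/(2|s^2-1|)$.

The $Z_j$ are Weber--Schafheitlin integrals \cite{Wat}. One has $Z_0=\min(s,1/s)$, which contributes $-\frac12$. For $j\ge1$, $Z_j$ vanishes at $s<1$. At $s>1$, with $y=s^{-2}$,
\[
Z_j=\sqrt y\;{}_2F_1(-j,j+1;2;y)=\frac{2\sqrt y\,(1-y)}{j(j+1)}P_j'(1-2y),
\]
where $P_j$ is a Legendre polynomial. Since $P_j'^2$ is even and $\int_{-1}^1P_j'^2=j(j+1)$, the radial integral equals $1/[2j(j+1)]$. Hence
\begin{equation}\label{X}
X=-\frac12+\sum_{j\ge1}\frac{c_j^2}{2j(j+1)}
=\frac12\left[\sqrt a-1+\frac1{\rho^2}+\left(\frac1{\rho^4}-1\right)\ln(1-\rho^2)\right].
\end{equation}
This is $-\frac14$ at $a=1$ and $0.647$ at $a=7$.

With $Y$ omitted, Eq.~(\ref{Tc}) is the weak-coupling solution of the equation treated numerically in Ref.~\cite{BCDS}. Their parameters $f=1.8$, $\beta_1=1.95$, $a=7$ give $\lambda_0=0.557$ and $T_c=0.36\,\epsilon_F$. At $\delta=0.1$ and $J=0.15$ eV this is 72 K, against their 51 K. These parameters lie far outside the window (\ref{win}), so the comparison checks only the scale.

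The term $Y$ lies beyond the BCS equation. For $q\sim p_F$, eliminating the spin waves leaves the instantaneous interaction
\begin{equation}
H_{\rm int}=-\frac{f^2}N\sum_{\bf q}\sum_{i=x,y}\frac{:\!|q_1S^i_{\rm I}({\bf q})+q_2S^i_{\rm II}({\bf q})|^2\!:}{q^2},
\end{equation}
where $S^i=\sum h^\dagger\tau^ih$ is the pseudospin density of holes in one pocket and $\tau^i$ are Pauli matrices. At the required order we need the Fock self-energy and the four Kohn--Luttinger diagrams \cite{KL}. Three of the four vanish, because
\[
\sum_{j=x,y}\tau^j\tau^i\tau^j=0,\qquad
\sum_{i,j=x,y}\tau^i\tau^j\otimes\tau^j\tau^i=2(1+\tau^z\otimes\tau^z).
\]
The first identity removes both vertex corrections, a cancellation familiar from the one-hole problem \cite{KLR}. The second removes the crossed diagram for opposite spins.

The remaining diagram is the bubble. It describes the softening of spin waves, whose enhancement of pairing was anticipated in Ref.~\cite{KS}. For a pair in pocket I it replaces $W$ by
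\begin{equation}\label{bub}
W+\lambda W\left[W\Pi_{\rm I}+(1-W)\Pi_{\rm II}\right].
\end{equation}
Here $\Pi=1-{\rm Re}\sqrt{1-4/\tilde q^2}$ is the static two-dimensional Lindhard function \cite{Stern}, and $\tilde q$ is the transfer in the scaled units of the polarized pocket. On the Fermi surface put $y=\sin^2[(\phi-\phi')/2]$. Then $\tilde q_{\rm I}^2=4y$, so $\Pi_{\rm I}=1$, and
\[
\tilde q_{\rm II}^2=4yh,\qquad h=a^{-1}\cos^2\theta+a\sin^2\theta,\qquad \sin\phi\sin\phi'=\cos^2\theta-y .
\]
The angle $\theta$ is uniformly distributed, and $y$ is independent of it with density $1/[\pi\sqrt{y(1-y)}]$. For $h>1$, the $y$ averages of $1-\Pi_{\rm II}$ and $y(1-\Pi_{\rm II})$ are $1-h^{-1/2}$ and $(1-h^{-1})/2$. For $h\le1$ both vanish. Projected on $\sin\phi$, Eq.~(\ref{bub}) therefore adds $\lambda\lambda_0-\lambda^2I$ to the coupling, where
\begin{equation}
I=\int_{h>1}\frac{d\theta}{2\pi}\,W(1-W)\,(1-h^{-1/2})(\cos2\theta-h^{-1/2}).
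\end{equation}

The Fock energy is $\Sigma=\lambda\mu\int_{s'<1}W\,d^2s'/\pi$. By Eq.~(\ref{FT}), the average of $\cos2n\theta$ over the disk is $4n\cos2n\phi\int_0^\infty J_1(r)J_{2n}(sr)\,dr/r^2$. For $s\le1$ this equals $\frac12s^2\cos2\phi$ at $n=1$ and vanishes at $n\ge2$. Thus
\begin{equation}\label{Fock}
\Sigma={\rm const}+\lambda_0\mu\,(s_1^2-s_2^2)
\end{equation}
inside the pocket, and its gradient is continuous at the boundary. The effect is to multiply $\beta_{1,2}$ by $1\pm\lambda_0$. By Eq.~(\ref{l0}) the coupling changes by $-\rho\lambda_0^2$. Altogether,
\begin{equation}\label{Y}
Y=\frac4{1-\rho^2}-\rho-\frac{16\,I}{(1-\rho^2)^2}.
\end{equation}
Pairs with one hole in each pocket do not compete. The two ellipses are not nested, and by Eq.~(\ref{Fock}) this is so even when $a=1$.

Equations (\ref{Tc}), (\ref{X}) and (\ref{Y}) determine $T_c$ for any mass ratio. For circular pockets, the case of Ref.~\cite{S99}, we have $I=0$, $Y=4$ and
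\begin{equation}\label{iso}
T_c=\frac2\pi\,e^{\gamma_E+15/4}\,\epsilon_F\,e^{-4/\lambda}\simeq48\,\epsilon_F\,e^{-4/\lambda}.
\end{equation}
A gap $\Delta_0\sin\phi$ has the standard weak-coupling ratio $\Delta_0/T_c=2\pi e^{-\gamma_E-1/2}$. The constant in Eq.~(\ref{old}) is then ${\cal C}=4e^{13/4}\simeq103$, two orders of magnitude above the earlier estimate. A factor $e^4$ of it comes from the bubble.

Finally, let $\lambda\ln(1/\delta)$ be of order one. For gaps even in ${\bf p}$, the ladder now contains logarithms from $p_F\ll p\ll1$. Particle-hole loops do not, since those states are empty. Integrate out the momenta $p>e^{-l}$. Seen from much smaller momenta, each shell adds only a constant to the pair interaction. The repulsive vertex thus keeps the form $g(l)+\lambda(W-W_0)$, and the next shell lowers $g$ by the angular mean square of this vertex:
\begin{equation}
\frac{dg}{dl}=-g^2-\lambda^2W_*^2,\qquad W_*^2=\langle(W-W_0)^2\rangle=\frac{1-\rho^2}8,\qquad g(0)=\lambda W_0 .
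\end{equation}
The solution is $g=\lambda W_*\tan[\arctan(W_0/W_*)-\lambda W_*l]$. Its poles are the series of odd-parity two-hole bound states of Ref.~\cite{KS}. The flow stops at $l=\frac12\ln(1/\delta)$. A constant affects only the last row of Table~\ref{tab}, whose coupling becomes $-g$. This exceeds $\lambda_0=2\lambda W_*^2$ once $\delta$ falls below $\delta_c$, where to leading logarithmic order
\begin{equation}\label{dc}
\ln\frac1{\delta_c}=\frac2{\lambda W_*}\left[\arctan\frac{W_0}{W_*}+\arctan2W_*\right].
\end{equation}
For $a=1$ this is $2\sqrt2\,\pi/\lambda$. Below $\delta_c$ the leading instability is a $p$ wave that is nodeless on its pocket. In Ref.~\cite{S99} this state required a contact attraction, whereas here spin-wave exchange alone produces it. This explains why $f_0$ in (ii) depends on $\mu$.

\section{Conclusions}

The preference of spin-wave exchange for the $d$ wave over the $g$ wave follows from the sign of the folded kernel (\ref{K}). It holds for every coupling, concentration and dispersion, and it does not require long-range order in the spin-wave spectrum. At weak coupling the $d$ wave is also the absolute BCS minimum. Its critical temperature is given by Eq.~(\ref{Tc}) with no undetermined constant, and its range ends at the concentration (\ref{dc}).

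Three questions remain open. First, (i) and (iii) assume $b\le0$. The contact parameters chosen in Ref.~\cite{BCDS} give a small positive value, $b\simeq0.03$, and the evidence that this lies below $b_c$ is still their numerical solution. Second, we have excluded the $A_1$, $B_2$ and $E$ symmetries only at weak coupling. Third, all results refer to the effective Hamiltonian. For $\lambda>1$ the N\'eel state is unstable toward a spiral \cite{SS,SK}, and the pure $t$-$J$ model at $t=3$ has $\lambda\simeq2.8$. There our exact statements rest on the assumption of local antiferromagnetic order made in Ref.~\cite{BCDS}.

\begin{table}[h]
\caption{Fermi-surface couplings for small pockets, to first order in $\lambda$. Positive values are attractive.}\label{tab}
\begin{tabular}{lll}
\hline\hline
Symmetry & Gap on a pocket & Coupling\\ \hline
$B_1$ ($d$), $A_2$ ($g$) & $\sin n\phi$, $n=1,3,\dots$ & $\lambda_0\rho^{n-1}$\\
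$A_1$, $B_2$ & $\cos n\phi$, $n=1,3,\dots$ & $-\lambda_0\rho^{n-1}$\\
$E$ ($p$) & $\sin n\phi$, $n=2,4,\dots$ & $\lambda_0\rho^{n-1}$\\
$E$ ($p$) & $\cos n\phi$, $n=2,4,\dots$ & $-\lambda_0\rho^{n-1}$\\
$E$ ($p$) & $1$ & $-\lambda W_0$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
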